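\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zakeri curves]{Zakeri curves are quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999 Zakeri proved that the cubic polynomials with both critical points on the boundary of a Siegel disk of a given bounded type rotation number form a Jordan curve. We show that this curve is a quasicircle and that the angle between the critical points parametrizes it quasisymmetrically. The result holds for polynomials of any degree with two critical points. As consequences, the curve has Hausdorff dimension less than two, the phase-parameter relation is uniform up to the curve, and the Siegel disk depends H\"older continuously on the polynomial.
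\end{abstract}
\maketitle

\section{Introduction}

Siegel disks of bounded type have been understood geometrically since the work of Douady, Ghys, Herman and \'Swi\k{a}tek in the 1980s: they are quasidisks with a critical point on the boundary. Much less is known about the bifurcations that such a disk undergoes when the map varies and the rotation number stays fixed.

The basic bifurcation needs two critical points. One of them lies on the boundary of the disk, the other one approaches and touches it, and then the two exchange roles. In the cubic family this happens along a Jordan curve, discovered by Zakeri \cite{Za}. The question whether this curve is a quasicircle goes back to the same work. The usual tool for carrying geometry from the dynamical plane to the parameter plane is a holomorphic motion. It does not apply directly here, because the curve is the very place where the motion of the Siegel boundary ends.

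In this paper we answer the question affirmatively. The main ingredient is a boundary estimate for a point moving holomorphically in the complement of a holomorphically moving quasicircle.

\subsection{Statements of the results}

Fix integers $p,q\ge 1$ and an irrational number $\theta$ of \emph{bounded type}, i.e., with bounded continued fraction coefficients. Put $\lambda=e^{2\pi i\theta}$ and consider the polynomials
\begin{equation}\label{eq:family}
P_c(z)=\lambda\int_0^z(1-w)^p\Big(1-\frac wc\Big)^q\,dw,\qquad c\in\hC\setminus\{0\}.
\end{equation}
For finite $c$ the critical points are $1$ and $c$. Every polynomial with two critical points of multiplicities $p,q$ and a fixed point of multiplier $\lambda$ is affinely conjugate to some $P_c$. For $p=q=1$ this is Zakeri's cubic family.

Let $\Delta_c$ be the Siegel disk of $P_c$ centered at $0$. It is a Jordan domain whose boundary contains $1$ or $c$, see Theorem~\ref{thm:Zhang}. The \emph{Zakeri curve} is
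\[
\Gamma=\{c\in\C^*\mid 1\in\partial\Delta_c\text{ and }c\in\partial\Delta_c\}.
\]
If $1\in\partial\Delta_c$, we denote by $\psi_c\colon\overline\D\to\overline\Delta_c$ the Riemann map with $\psi_c(0)=0$ and $\psi_c(1)=1$. The \emph{angle} between the critical points is
\[
\varphi\colon\Gamma\to\T,\qquad \varphi(c)=\psi_c^{-1}(c).
\]

\begin{thm}[Quasicircle Theorem]\label{thm:main}
The angle $\varphi$ extends to a quasiconformal homeomorphism $\Phi$ of the parameter sphere with $\Phi(\Gamma)=\T$. In particular, $\Gamma$ is a quasicircle and $\varphi$ is quasisymmetric.
\end{thm}

For $j\ge0$, let $c_j=\varphi^{-1}(\lambda^j)$. It is the unique parameter in $\Gamma$ satisfying the critical relation $P_c^j(1)=c$.

\begin{cor}[Bounded geometry]\label{cor:geom}
The curve $\Gamma$ has Hausdorff dimension less than $2$, and hence zero area. There are $C,\gamma>0$ such that for every $n\ge2$ the points $c_0,\dots,c_{n-1}$ cut $\Gamma$ into arcs with diameters between $C^{-1}n^{-1/\gamma}$ and $Cn^{-\gamma}$, and the ratio of the diameters of any two adjacent arcs is at most $C$.
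\end{cor}

Let $\Omega_\infty$ be the component of $\hC\setminus\Gamma$ containing $\infty$. For $c\in\Omega_\infty$ the critical point $1$ is on $\partial\Delta_c$, while the critical point $c$ is outside $\overline\Delta_c$. The next theorem says that $\Phi(c)$ records the position of the latter point. All the $\psi_c$ have $K$-quasiconformal extensions $H_c\colon\hC\to\hC$ with $K$ independent of $c$, see \S\ref{ss:apriori}; we choose such extensions arbitrarily.

\begin{thm}[Phase-parameter relation]\label{thm:phase}
For $c\in\Omega_\infty$, the hyperbolic distance in $\hC\setminus\overline\D$ between $\Phi(c)$ and $H_c^{-1}(c)$ is uniformly bounded. Consequently, there are $C,\gamma>0$ such that, in the spherical metric,
\[
C^{-1}\dist(c,\Delta_c)^{1/\gamma}\le\dist(c,\Gamma)\le C\dist(c,\Delta_c)^{\gamma},\qquad c\in\Omega_\infty .
\]
\end{thm}
\noindent The other side of $\Gamma$ is obtained by exchanging the critical points, see \eqref{eq:sym}.

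Let $r(c)$ be the conformal radius of $\Delta_c$ at $0$.

\begin{thm}[H\"older stability]\label{thm:holder}
The conformal radius $r(c)$ and the curve $\partial\Delta_c$, the latter in the Hausdorff metric, are H\"older continuous functions of $c$ on every compact subset of $\C^*$.
\end{thm}

We do not decide whether the dimension of $\Gamma$ is greater than $1$, and we prove no self-similarity of $\Gamma$.

\subsection{Outline of the proof}

In \S\ref{s:curve} we collect the qualitative facts. The Siegel disks $\overline\Delta_c$ are uniform quasidisks that depend continuously on $c$. They move holomorphically on each side of $\Gamma$, and $\varphi\colon\Gamma\to\T$ is a homeomorphism.

The core of the paper is Key Lemma~\ref{keylem}, which involves no dynamics. Consider the cross-ratio $F(c)$ of the free critical point and three points of the moving quasicircle. It is holomorphic on $\Omega_\infty$. Since uniform quasicircles spiral at a bounded rate, the argument of $F$ is bounded wherever $|F|=1$. Therefore a suitable multiple of $\log F$ omits two vertical rays, and its inverse hyperbolic sine has bounded imaginary part. By Parseval's identity, the real part then has bounded variance with respect to every harmonic measure of $\Omega_\infty$. This prevents $\varphi$ from compressing a definite arc, and shows that $\varphi$ is quasisymmetric in the uniformizing coordinate of $\Omega_\infty$.

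In \S\ref{s:qc} we apply the Key Lemma on both sides of $\Gamma$ and glue the two quasiconformal extensions of $\varphi$. In \S\ref{s:holder} we use $\Phi$ to write a $\bar\partial$-equation for the logarithm of the conformal radius, and deduce Theorem~\ref{thm:holder}.

\subsection{More historical comments}

The surgery showing that bounded type quadratic Siegel disks are quasidisks is described in \cite{Do}. It was extended to cubic polynomials by Zakeri \cite{Za}, to all polynomials by Shishikura, and to all rational maps by G.~Zhang \cite{Zh1}. The uniform form of this result is the only deep theorem on Siegel disks that we use.

The continuity of $\Delta_c$ and the Jordan curve theorem for $\Gamma$ are due to Zakeri in the cubic case. The parametrization by angles in all degrees is due to G.~Zhang \cite{Zh2}. Thus \S\ref{s:curve} contains no new results. We include the proofs, based on Sullivan's pullback and open-closed arguments (see \cite{dMvS}), in order to have exactly the statements that we need.

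Ch\'eritat \cite{Ch} studied the function $-\log r$ in the cubic family and identified $\Gamma$ with the support of its Laplacian. The potential theory of the conformal radius that we use in \S\ref{s:holder} goes back to Yoccoz \cite{Yo}; see also \cite{BP}. Dudko, Luo and R.~Zhang \cite[\S1.8.2]{DLZ} recently proposed to approach the quasiconformal geometry of Zakeri arcs through the conjectural hyperbolicity of cubic neutral renormalization. Our argument treats the bounded type case without renormalization.

Phase-parameter maps are a classical tool, and the $\lambda$-lemma makes them locally quasiregular; see for instance \cite{Ly}. The resulting bound on the dilatation degenerates at the boundary of the domain of the motion. Theorem~\ref{thm:phase} is a substitute that stays uniform up to the boundary.

\subsection{Notation}

We write $\D$ for the unit disk, $\T=\partial\D$, and $\C^*=\C\setminus\{0\}$. The normalized length on $\T$ is denoted by $\sigma$. Hyperbolic metrics have curvature $-1$.

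We abbreviate ``quasiconformal'' as ``qc''. A qc homeomorphism of $\hC$ is \emph{normalized} if it fixes $0,1,\infty$. We freely use standard facts from \cite{Ah,AIM}. In particular, normalized $K$-qc maps form a compact family, and the maps of any compact family of $K$-qc homeomorphisms of $\hC$, together with their inverses, are uniformly $1/K$-H\"older in the spherical metric.

\section{The Zakeri curve}\label{s:curve}

\subsection{A priori bounds}\label{ss:apriori}

\begin{thm}[\cite{Zh1}]\label{thm:Zhang}
For every $d\ge2$ and every $\theta$ of bounded type there is a $K_0$ with the following property. If a rational map of degree $d$ has a fixed Siegel disk with rotation number $\theta$, then the boundary of this disk is a $K_0$-quasicircle passing through at least one critical point.
\end{thm}

A \emph{linearizer} of $P_c$ is a homeomorphism $\psi\colon\overline\D\to\overline\Delta_c$ that is conformal in $\D$ and fixes $0$. It is unique up to a rotation of $\D$ and satisfies $P_c(\psi(x))=\psi(\lambda x)$. Applying Theorem~\ref{thm:Zhang} in degrees $p+q+1$, $p+1$ and $q+1$, we find a $K$ such that all linearizers in the family \eqref{eq:family}, and in the family with $p$ and $q$ exchanged, extend to $K$-qc homeomorphisms of $\hC$. We fix this $K$.

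\begin{lem}[Continuity]\label{lem:cont}
Suppose $c_n\to c$ in $\hC\setminus\{0\}$, and let $H_n$ be a $K$-qc extension of a linearizer of $P_{c_n}$. Then the disks $\Delta_{c_n}$ are uniformly bounded, and a subsequence of $H_n$ converges uniformly to a $K$-qc extension of a linearizer of $P_c$.
\end{lem}

\begin{proof}
Choose $R$ such that $|P_c|>R$ on the circle $\{|z|=R\}$. The same holds for $P_{c_n}$ when $n$ is large. Suppose $\Delta_{c_n}$ meets this circle. Then the smallest disk $H_n(t\overline\D)$ meeting it lies in $\{|z|\le R\}$ and contains a point whose image does not. This is impossible because the disk is invariant. Hence $\Delta_{c_n}\subset\{|z|<R\}$.

By Siegel's theorem, $|H_n'(0)|$ is bounded away from zero. So a subsequence converges on $\D$ to a univalent map, and a further subsequence converges uniformly on $\hC$ to a $K$-qc map $H$. We have $H(0)=0$ and $P_c(H(x))=H(\lambda x)$ on $\overline\D$. Therefore $H(\D)$ is either $\Delta_c$ or a compactly contained subdisk of it. The second case is excluded: every $H_n(\T)$ contains a critical point of $P_{c_n}$, so $H(\T)$ contains a critical point of $P_c$.
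\end{proof}

\subsection{The two sides}\label{ss:sides}

We mark by ``$*$'' the objects associated with the family in which $p$ and $q$ are exchanged. For $c\in\C^*$ we have
\begin{equation}\label{eq:sym}
P^*_{1/c}(z)=\frac{P_c(cz)}{c},\qquad \Delta^*_{1/c}=\frac1c\,\Delta_c .
\end{equation}
Set
\[
\Omega_\infty=\{\infty\}\cup\{c\in\C^*\mid c\notin\partial\Delta_c\},\qquad
\Omega_0=\{0\}\cup\{c\in\C^*\mid 1\notin\partial\Delta_c\}.
\]
By Theorem~\ref{thm:Zhang}, the sets $\Omega_0,\Gamma,\Omega_\infty$ partition $\hC$. By Lemma~\ref{lem:cont}, the set $\Omega_\infty$ is open, and hence so is $\Omega_0=1/\Omega^*_\infty$. Thus $\Gamma$ is a compact set separating $0$ from $\infty$.

The linearizer $\psi_c$ with $\psi_c(1)=1$ is defined for $c\in\Omega_\infty\cup\Gamma$. Since it is unique, Lemma~\ref{lem:cont} shows that $(c,x)\mapsto\psi_c(x)$ is continuous on the compact set $(\Omega_\infty\cup\Gamma)\times\overline\D$. In particular, $\varphi$ is continuous.

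\begin{lem}[Holomorphic motion]\label{lem:motion}
For every $x\in\overline\D$, the function $c\mapsto\psi_c(x)$ is holomorphic on $\Omega_\infty$.
\end{lem}

\begin{proof}
For $x=\lambda^j$ it equals $P_c^j(1)$, which is a polynomial in $1/c$. These $x$ are dense in $\T$, so uniform continuity gives the statement for all $x\in\T$. Cauchy's formula gives it for $x\in\D$.
\end{proof}

Define
\[
A(c)=\psi_c'(0)\ \text{ on }\Omega_\infty\cup\Gamma,\qquad B(c)=c\,A^*(1/c)\ \text{ on }\Omega_0\cup\Gamma .
\]
These functions are continuous, and holomorphic on $\Omega_\infty$ and $\Omega_0$ respectively. The function $A$ has no zeros, and the only zero of $B$ is a simple one at $0$. Away from $0$, their absolute values are equal to $r(c)$. For $c\in\Gamma$, equation \eqref{eq:sym} gives $\psi^*_{1/c}(x)=\psi_c(\varphi(c)x)/c$. Therefore
\begin{equation}\label{eq:jump}
\varphi^*(1/c)=\frac1{\varphi(c)}\qquad\text{and}\qquad B(c)=\varphi(c)A(c),\qquad c\in\Gamma .
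\end{equation}

\subsection{Rigidity}

\begin{prop}\label{prop:jordan}
The map $\varphi\colon\Gamma\to\T$ is a homeomorphism. Thus $\Gamma$ is a Jordan curve bounding the domains $\Omega_0$ and $\Omega_\infty$. If $\Gamma$ is oriented as the boundary of $\Omega_0$, then $\varphi$ preserves the orientation.
\end{prop}

\begin{proof}
Note that $\varphi(c)=1$ only for $c=1$. Suppose $\varphi(c)=\varphi(c')\neq1$, and write $P=P_c$, $Q=P_{c'}$. The map $k=\psi_{c'}\circ\psi_c^{-1}$ conjugates $P\mid\overline\Delta_c$ to $Q\mid\overline\Delta_{c'}$ and sends $1,c$ to $1,c'$.

\begin{claim}\label{cl:lift}
For every homeomorphism $k_0$ of $\C$ extending $k$ there is a unique homeomorphism $k_1$ of $\C$ extending $k$ such that $Q\circ k_1=k_0\circ P$.
\end{claim}

\begin{proof}
The branched coverings $k_0\circ P$ and $Q$ have the same two critical values $Q(1),Q(c')\in\partial\Delta_{c'}$, and these values are distinct. The fundamental group of their complement, based at $0$, is generated by two loops that follow the internal rays of $\Delta_{c'}$ to the critical values and turn once around them.

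For either covering, these loops act on the fiber over $0$ as cycles of lengths $p+1$ and $q+1$, and both cycles move the point $0$. The fiber has $p+q+1$ points and the action is transitive, so the cycles have no other common point. Hence the two coverings, with base point $0$, are isomorphic. This gives a unique $k_1$ with $k_1(0)=0$. By the uniqueness of lifts, $k_1=k$ on $\Delta_c$.
\end{proof}

\begin{claim}\label{cl:conj}
The map $k$ extends to a qc conjugacy between $P$ and $Q$.
\end{claim}

\begin{proof}
Since both Siegel disks are quasidisks, we can choose $k_0$ to be qc, and conformal near $\infty$. Iterating Claim~\ref{cl:lift}, we obtain extensions $k_n$ of $k$ with $Q\circ k_{n+1}=k_n\circ P$, all with the same dilatation bound. By Alexander's trick, $k_0$ and $k_1$ are isotopic relative to $\overline\Delta_c$. Lifting the isotopy, we see that $k_{n+1}=k_n$ on $P^{-n}(\overline\Delta_c)$.

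Let $k_\infty$ be a subsequential limit. It is qc, and it is conformal on the basin of infinity. The continuous function $Q\circ k_\infty-k_\infty\circ P$ is holomorphic on that basin and vanishes on the closure of $\bigcup_n P^{-n}(\overline\Delta_c)$. Both critical orbits lie in the Jordan curve $\partial\Delta_c$, so by the classification of Fatou components this closure is the filled Julia set. By Rad\'o's theorem, the function is entire. Hence it is zero.
\end{proof}

Suppose now that $c\ne c'$. The map $k_\infty$ is normalized, so its Beltrami coefficient $\mu$ is not zero. It is $P$-invariant and vanishes on $\Delta_c$. For $|t|<1/\|\mu\|_\infty$, let $k^t$ be the normalized qc map with coefficient $t\mu$. It is conformal on $\Delta_c$ and conjugates $P$ to $P_{c(t)}$, where $c(t)=k^t(c)$. Thus $c(t)\in\Gamma$ and $\varphi(c(t))=\varphi(c)$. The function $c(t)$ is holomorphic with $c(0)=c$ and $c(1)=c'$, so its image is a neighborhood of $c$.

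We have shown that a fiber of $\varphi$ with more than one point is open in $\C$. Since the fibers are compact, $\varphi$ is injective. A compact set homeomorphic to a proper subset of $\T$ does not separate the sphere. Therefore $\varphi$ is onto. Finally, by the argument principle, $\varphi=B/A$ has winding number $1$ along $\Gamma$.
\end{proof}

\section{Control of a moving point}\label{s:key}

A \emph{$K$-family} is a pair of continuous maps
\[
\eta\colon\overline\D\times\T\to\hC,\quad (s,x)\mapsto\eta_s(x),\qquad\text{and}\qquad \xi\colon\overline\D\to\hC
\]
with the following properties:
\begin{itemize}
\item[(A)] every $\eta_s$ extends to a $K$-qc homeomorphism $E_s$ of $\hC$;
\item[(B)] the maps $s\mapsto\eta_s(x)$, where $x\in\T$, and $s\mapsto\xi(s)$ are holomorphic on $\D$;
\item[(C)] $\xi(s)\in E_s(\D)$ for $s\in\D$;
\item[(D)] there is an orientation preserving homeomorphism $h\colon\T\to\T$ such that $\xi(s)=\eta_s(h(s))$ for $s\in\T$.
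\end{itemize}
No regularity of $E_s$ with respect to $s$ is assumed. The domain $E_s(\D)$ depends only on $\eta_s$. Precomposing with an automorphism of $\D$, in the variable $s$ or in the variable $x$, turns a $K$-family into a $K$-family.

\begin{keylem}\label{keylem}
For every $K$ there are $K_1,K_2$ such that every $K$-family has the following properties.
\begin{enumerate}
\item The map $h$ extends to a $K_1$-qc homeomorphism $\hat h$ of $\overline\D$.
\item For all $s\in\D$, the hyperbolic distance between $\hat h(s)$ and $E_s^{-1}(\xi(s))$ is at most $K_2$.
\end{enumerate}
\end{keylem}

The proof occupies the rest of this section.

\subsection{Spiraling}

Let $\Pi$ be the upper or the lower half-plane, and let $\overline\Pi$ be its closure in $\C$. For a normalized qc map $N$, denote by $\Lambda_N$ the continuous branch of $\log N$ on $\overline\Pi\setminus\{0\}$ with $\Lambda_N(1)=0$.

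\begin{lem}\label{lem:spiral}
There is a $C=C(K)\ge1$ such that for every normalized $K$-qc map $N$ and every $z\in\overline\Pi\setminus\{0\}$ we have
\begin{align}
\log|N(z)|&\le K^{-1}\log|z|+C &&\text{if }|z|\le1,\label{eq:small}\\
\log|N(z)|&\ge K^{-1}\log|z|-C &&\text{if }|z|\ge1,\label{eq:large}\\
|\Lambda_N(z)|&\le C\big(1+|\Re\Lambda_N(z)|\big).\label{eq:cone}
\end{align}
\end{lem}

\begin{proof}
The first two inequalities are the H\"older estimates for $N$ at $0$ and at $\infty$. For every $z_0\in\C^*$, the map $z\mapsto N(z_0z)/N(z_0)$ is again normalized and $K$-qc. By compactness, $\Lambda_N$ changes by a bounded amount between any two points of $\overline\Pi\setminus\{0\}$ whose moduli differ by a factor of at most $e$. Hence $|\Lambda_N(z)|\le C'(1+|\log|z||)$ with $C'=C'(K)$. By \eqref{eq:small} and \eqref{eq:large}, $|\log|z||\le K(|\Re\Lambda_N(z)|+C)$. Increasing $C$, we obtain \eqref{eq:cone}.
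\end{proof}

\subsection{The cross-ratio}\label{ss:cross}

Fix three distinct points $a,d,b\in\T$. Let $m$ be the M\"obius map sending $a,d,b$ to $0,1,\infty$, and put $\Pi=m(\D)$. Let $M_s$ be the M\"obius map sending $\eta_s(a),\eta_s(d),\eta_s(b)$ to $0,1,\infty$. Define
\[
N_s=M_s\circ E_s\circ m^{-1},\qquad z(s)=m\big(E_s^{-1}(\xi(s))\big),\qquad F(s)=M_s(\xi(s))=N_s(z(s)).
\]
Each $N_s$ is a normalized $K$-qc map. We have $z(s)\in\Pi$ for $s\in\D$, and $z(s)=m(h(s))$ for $s\in\T$. The map $F\colon\overline\D\to\hC$ is continuous. On $\D$ it is holomorphic and omits $0$ and $\infty$.

\begin{claim}\label{cl:log}
The function $G(s)=\Lambda_{N_s}(z(s))$ is a holomorphic branch of $\log F$ on $\D$.
\end{claim}

\begin{proof}
We only need to check that $G$ is continuous. Observe that $G(s)$ is the value at $F(s)$ of the branch of the logarithm on $N_s(\overline\Pi)\setminus\{0\}$ that vanishes at $1$. Thus it does not depend on the choice of the extension $E_s$.

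Let $s_n\to s\in\D$. Any subsequence has a further subsequence along which $N_{s_n}$ converges uniformly to a normalized $K$-qc map $N$. By the continuity of $\eta$, we have $N=N_s$ on $\R$, and hence $N(\Pi)=N_s(\Pi)$. Moreover, $z(s_n)\to N^{-1}(F(s))\in\Pi$, and $\Lambda_{N_{s_n}}\to\Lambda_N$ locally uniformly. Therefore $G(s_n)\to\Lambda_N(N^{-1}(F(s)))=G(s)$.
\end{proof}

\subsection{The variance estimate}

By \eqref{eq:cone}, we have $|G|\le C$ wherever $\Re G=0$. So $G/(2C)$ omits the rays $\{iy\mid y\in\R,\ |y|\ge1\}$. The complement of these rays is the conformal image of the strip $\{|\Im Z|<\pi/2\}$ under $\sinh$. Hence there is a holomorphic function $Z=X+iY$ on $\D$ with
\[
G=2C\sinh Z,\qquad |Y|<\pi/2 .
\]
We have $\Re\sinh Z=\sinh X\cos Y$ and $|\sinh Z|\ge|\sinh X|$. Together with \eqref{eq:cone}, this shows that $X$ has the sign of $\log|F|$ and that
\begin{equation}\label{eq:XF}
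\frac{|\log|F||}{2C}\le|\sinh X|\le\frac{1+|\log|F||}{2}.
\end{equation}

Since $Y$ is bounded, $Z$ belongs to the Hardy space $H^2$. We use the same letters for the radial limits. The function $F$ is continuous on $\overline\D$, so \eqref{eq:XF} and the statement about the sign also hold almost everywhere on $\T$. By Parseval's identity,
\begin{equation}\label{eq:var}
\int_\T|X-X(0)|^2\,d\sigma=\int_\T|Y-Y(0)|^2\,d\sigma\le\frac{\pi^2}{4}.
\end{equation}

Put $X_0=\arsinh\frac{1+C}{2}$.

\begin{claim}\label{cl:lower}
Suppose that the arc $S=\{s\in\T\mid m(h(s))\in[1,+\infty]\}$ has $\sigma(S)\ge\delta>0$. Then
\[
X(0)\ge-X_0-\frac{\pi}{2\sqrt\delta}.
\]
\end{claim}

\begin{proof}
By \eqref{eq:large}, we have $\log|F|\ge-C$ on $S$. By \eqref{eq:XF}, $X\ge-X_0$ almost everywhere on $S$. It remains to apply \eqref{eq:var}.
\end{proof}

\subsection{Proof of Part (1)}

Let $s_1,s_2,s_3,s_4\in\T$ be the image of the consecutive vertices of an inscribed square, taken in either direction, under an automorphism of $\D$. Changing the variable $s$, we may assume that these four points are equally spaced. Apply \S\ref{ss:cross} with
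\[
a=h(s_1),\qquad d=h(s_3),\qquad b=h(s_4),
\]
and let $\tau=m(h(s_2))\in(0,1)$. We claim that $\tau\ge\tau_0$ for some $\tau_0=\tau_0(K)>0$.

The arc $S$ of Claim~\ref{cl:lower} is the quarter of the circle between $s_3$ and $s_4$. Hence
\[
X(0)\ge-X_0-\pi .
\]
Put $L=K^{-1}\log(1/\tau)-C$; we may assume that $L>0$. On the quarter between $s_1$ and $s_2$ we have $m(h(s))\in[0,\tau]$, so $\log|F|\le-L$ by \eqref{eq:small}. By \eqref{eq:XF}, $X\le-\arsinh(L/2C)$ almost everywhere on this quarter. Now \eqref{eq:var} gives
\[
X(0)\le-\arsinh(L/2C)+\pi .
\]
The two inequalities imply $L\le2C\sinh(X_0+2\pi)$. This proves the claim.

Transfer $h$ to the real line by M\"obius maps, so that it becomes an increasing homeomorphism fixing $\infty$. For $y\in\R$ and $u\in\R\setminus\{0\}$, the claim applies to the quadruple $(y-u,y,y+u,\infty)$ and gives
\[
\frac{h(y)-h(y-u)}{h(y+u)-h(y-u)}\ge\tau_0 .
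\]
Using this for both signs of $u$, we obtain
\[
\tau_0\le\frac{h(y+u)-h(y)}{h(y)-h(y-u)}\le\frac1{\tau_0}.
\]
By the Beurling--Ahlfors theorem \cite{BA}, $h$ has a $K_1$-qc extension $\hat h$, where $K_1$ depends only on $\tau_0$. \qed

\subsection{Proof of Part (2)}

Changing both variables by automorphisms of $\D$, we may assume that $s=0$ and $\hat h(0)=0$. By Mori's theorem, there is a $\delta=\delta(K_1)>0$ such that the $h$-preimage of every quarter of $\T$ has measure at least $\delta$.

Write $E_0^{-1}(\xi(0))=\rho a$ with $0\le\rho<1$ and $a\in\T$, and let $D$ be the hyperbolic distance from $0$ to $\rho a$. Apply \S\ref{ss:cross} with this $a$ and with $d=ia$, $b=-a$. Then
\[
m(x)=i\,\frac{a-x}{a+x},\qquad |z(0)|=\frac{1-\rho}{1+\rho}=e^{-D}.
\]
By Claim~\ref{cl:lower}, $X(0)\ge-X_1$, where $X_1=X_0+\pi/(2\sqrt\delta)$. By \eqref{eq:small}, $\log|F(0)|\le-D/K+C$. If the right-hand side is negative, then $X(0)<0$, and \eqref{eq:XF} gives $D/K-C\le2C\sinh X_1$. In either case,
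\[
D\le K(C+2C\sinh X_1).
\]
This completes the proof of the Key Lemma. \qed

\section{Quasicircle Theorem}\label{s:qc}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:jordan} and Carath\'eodory's theorem, a Riemann map of $\Omega_\infty$ extends to a homeomorphism $g\colon\overline\D\to\overline\Omega_\infty$. Set
\[
\eta_s(x)=\psi_{g(s)}(1/x),\qquad E_s(x)=H_{g(s)}(1/x),\qquad \xi(s)=g(s).
\]
Let us check that this is a $K$-family. Continuity and Property (A) were established in \S\ref{ss:apriori} and \S\ref{ss:sides}. Property (B) is Lemma~\ref{lem:motion}. For $c\in\Omega_\infty$, the point $c$ is not on $\partial\Delta_c$. It is not in $\Delta_c$ either, since it is either a critical point or $\infty$. This is Property (C). Finally, Property (D) holds with
\[
h=\frac1{\varphi\circ g},
\]
which is an orientation preserving homeomorphism by Proposition~\ref{prop:jordan}.

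By Key Lemma~\ref{keylem}, the map
\[
\Phi=\frac{1}{\hat h\circ g^{-1}}\colon\ \overline\Omega_\infty\to\hC\setminus\D
\]
is a homeomorphism that is $K_1$-qc in $\Omega_\infty$ and equals $\varphi$ on $\Gamma$. The same construction in the family with $p$ and $q$ exchanged gives a map $\Phi^*\colon\overline{\Omega^*_\infty}\to\hC\setminus\D$. Define
\[
\Phi(c)=\frac1{\Phi^*(1/c)}\qquad\text{for }c\in\overline\Omega_0 .
\]
By \eqref{eq:jump}, the two definitions agree on $\Gamma$. Thus $\Phi$ is a homeomorphism of $\hC$, and $\Phi^{-1}$ is $K_1$-qc in $\hC\setminus\T$. The unit circle is removable for qc homeomorphisms. Therefore $\Phi^{-1}$, and hence $\Phi$, is $K_1$-qc on the whole sphere. \qed

\medskip
\noindent Note that the dilatation of $\Phi$ depends only on the constant in Theorem~\ref{thm:Zhang}.

\subsection{Proof of Corollary~\ref{cor:geom}}

Every quasicircle has Hausdorff dimension less than $2$, see \cite{AIM}. Since $\theta$ is of bounded type, the points $1,\lambda,\dots,\lambda^{n-1}$ cut $\T$ into arcs whose lengths are comparable to $1/n$, uniformly in $n$. By Theorem~\ref{thm:main}, the map $\varphi^{-1}\colon\T\to\Gamma\subset\C$ is quasisymmetric and bi-H\"older. The statements about the arcs follow. \qed

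\subsection{Proof of Theorem~\ref{thm:phase}}

For $c=g(s)$ we have $E_s^{-1}(\xi(s))=1/H_c^{-1}(c)$ and $\hat h(s)=1/\Phi(c)$. So the first statement is Part (2) of the Key Lemma. It implies that the spherical distances from $\Phi(c)$ and from $H_c^{-1}(c)$ to $\T$ are comparable.

By Lemma~\ref{lem:cont}, the maps $H_c$ with $c\in\overline\Omega_\infty$ belong to a compact family of $K$-qc homeomorphisms. Hence these maps, as well as $\Phi$, are uniformly bi-H\"older. Since $H_c(\T)=\partial\Delta_c$ and $\Phi^{-1}(\T)=\Gamma$, the second statement follows. \qed

\section{Stability of Siegel disks}\label{s:holder}

In this section we prove Theorem~\ref{thm:holder}. For a linearizer $\psi$ of $P_c$, put
\[
L_c(w)=\psi\big(w/\psi'(0)\big)=\sum_{n\ge1}b_n(c)\,w^n,\qquad |w|< r(c).
\]
This map does not depend on the choice of $\psi$, and it extends continuously to $|w|=r(c)$. The equation $P_c(L_c(w))=L_c(\lambda w)$ determines the coefficients $b_n$ recursively and shows that they are polynomials in $1/c$. By Lemma~\ref{lem:cont}, the function $r$ is continuous, and locally uniformly in $c$ we have
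\begin{equation}\label{eq:coef}
|L_c|\le M,\qquad |b_n(c)|\le M\,r(c)^{-n}.
\end{equation}

\subsection{The conformal radius}

\begin{lem}\label{lem:subh}
The function $u=-\log r$ is subharmonic on $\C^*$. In particular, $\nabla u\in L^2_{\mathrm{loc}}(\C^*)$.
\end{lem}

\begin{proof}
Let us check that the radius of convergence of $L_c$ is exactly $r(c)$. There is a $w_0$ with $|w_0|=r(c)$ such that $L_c(w_0)$ is a critical point. If the series converged on a larger disk, then the identity $P_c'(L_c(w))L_c'(w)=\lambda L_c'(\lambda w)$ would give $L_c'(\lambda^jw_0)=0$ for all $j\ge1$. This is impossible.

Hence $u=\limsup\frac1n\log|b_n|$. By \eqref{eq:coef} and Fatou's lemma, $u$ satisfies the sub-mean value inequality. Being continuous, it is subharmonic. A locally bounded subharmonic function has locally finite Dirichlet integral.
\end{proof}

\begin{prop}\label{prop:radius}
The function $\log r$ is locally H\"older continuous on $\C^*$.
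\end{prop}

\begin{proof}
It is harmonic off $\Gamma$, so it is enough to consider a small disk $V$ centered at a point of $\Gamma$. Define
\[
W=A\ \text{ on }V\cap\overline\Omega_\infty,\qquad W=B/\Phi\ \text{ on }V\cap\overline\Omega_0 .
\]
By \eqref{eq:jump}, $W$ is continuous. It does not vanish, so it has a continuous logarithm $\ell$ on $V$.

We have $|A'/A|=|\nabla u|$ on $V\cap\Omega_\infty$ and $|B'/B|=|\nabla u|$ on $V\cap\Omega_0$. By Lemma~\ref{lem:subh}, $\ell$ has finite Dirichlet integral on $V\setminus\Gamma$. Therefore the continuous function $\ell\circ\Phi^{-1}$ has finite Dirichlet integral on $\Phi(V)\setminus\T$. It is then absolutely continuous on almost all lines, so it belongs to $W^{1,2}_{\mathrm{loc}}(\Phi(V))$. Composing with $\Phi$, we obtain $\ell\in W^{1,2}_{\mathrm{loc}}(V)$.

Since $\Gamma$ has zero area,
\[
\bar\partial\ell=-\mathbf 1_{\Omega_0}\,\frac{\bar\partial\Phi}{\Phi}\qquad\text{almost everywhere on }V .
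\]
By Bojarski's theorem (see \cite{AIM}), the right-hand side is in $L^\nu(V)$ for some $\nu>2$. Its Cauchy transform is H\"older continuous with exponent $1-2/\nu$, and it differs from $\ell$ by a holomorphic function. Hence $\ell$ is locally H\"older continuous on $V$. So is
\[
\log r=\Re\ell+\min\{0,\log|\Phi|\}. \qedhere
\]
\end{proof}

\subsection{The boundary}

Fix a compact subset of $\C^*$. On a compact neighborhood of it, $\log r$ is H\"older continuous with some exponent $\gamma$. By Lemma~\ref{lem:cont}, the linearizers are uniformly $1/K$-H\"older on $\overline\D$ for parameters in this neighborhood.

Take $c,c'$ in the compact set such that $\varepsilon=|c-c'|$ is small, and put $\kappa=\varepsilon^{\gamma/3}$. On the disk $U=\{\zeta\mid|\zeta-c|<\varepsilon^{1/2}\}$ we have
\[
|r(\zeta)/r(c)-1|=O(\varepsilon^{\gamma/2})\le\kappa/2 .
\]
Let $x\in\T$ and $w=(1-\kappa)\,r(c)\,x$. Then
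\[
1-2\kappa\le\frac{|w|}{r(\zeta)}\le1-\frac\kappa2\qquad\text{for }\zeta\in U .
\]
By \eqref{eq:coef}, the function $\zeta\mapsto L_\zeta(w)$ is holomorphic on $U$ and bounded by $M$. The Schwarz lemma gives
\[
|L_{c'}(w)-L_c(w)|\le2M\varepsilon^{1/2}.
\]
On the other hand, the H\"older continuity of the linearizers gives
\[
|L_\zeta(w)-L_\zeta(r(\zeta)x)|=O(\kappa^{1/K})\qquad\text{for }\zeta\in\{c,c'\}.
\]
Therefore, uniformly in $x\in\T$,
\[
|L_c(r(c)x)-L_{c'}(r(c')x)|=O\big(\varepsilon^{1/2}+\varepsilon^{\gamma/(3K)}\big).
\]
The maps $x\mapsto L_c(r(c)x)$ and $x\mapsto L_{c'}(r(c')x)$ parametrize $\partial\Delta_c$ and $\partial\Delta_{c'}$. Together with Proposition~\ref{prop:radius}, this proves Theorem~\ref{thm:holder}. \qed

\begin{thebibliography}{dMvS}

\bibitem[Ah]{Ah} L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., University Lecture Series 38, Amer. Math. Soc., 2006.

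\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[BA]{BA} A.~Beurling and L.~Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem[BP]{BP} X.~Buff and C.~L. Petersen, \emph{On the size of linearization domains}, Math. Proc. Cambridge Philos. Soc. 145 (2008), 443--456.

\bibitem[Ch]{Ch} A.~Ch\'eritat, \emph{On the size of Siegel disks with fixed multiplier for cubic polynomials}, arXiv:2003.13337.

\bibitem[Do]{Do} A.~Douady, \emph{Disques de Siegel et anneaux de Herman}, S\'eminaire Bourbaki, Ast\'erisque 152--153 (1987), 151--172.

\bibitem[DLZ]{DLZ} D.~Dudko, Y.~Luo and R.~Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

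\bibitem[Ly]{Ly} M.~Lyubich, \emph{Dynamics of quadratic polynomials III: parapuzzle and SBR measures}, Ast\'erisque 261 (2000), 173--200.

\bibitem[dMvS]{dMvS} W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Yo]{Yo} J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995), 3--88.

\bibitem[Za]{Za} S.~Zakeri, \emph{Dynamics of cubic Siegel polynomials}, Comm. Math. Phys. 206 (1999), 185--233.

\bibitem[Zh1]{Zh1} G.~Zhang, \emph{All bounded type Siegel disks of rational maps are quasi-disks}, Invent. Math. 185 (2011), 421--466.

\bibitem[Zh2]{Zh2} G.~Zhang, \emph{Polynomial Siegel disks are typically Jordan domains}, arXiv:1208.1881.

\end{thebibliography}

\end{document}
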